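\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\def\oc{\mathcal{O}}
\def\dc{\mathcal{D}}
\def\hc{\mathcal{H}}
\def\mc{\mathcal{M}}
\def\pc{\mathcal{P}}
\def\cc{\mathcal{C}}
\def\la{\longrightarrow}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\alg{\mathrm{alg}}
\def\tG{\widetilde{\Gamma}}

\begin{document}

\title{Gerbes with connection and Azumaya algebras of continuous rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A holomorphic bundle of matrix algebras on a complex manifold $X$ is locally the algebra of endomorphisms of a vector bundle. These local vector bundles glue only up to scalars, and the scalars define a $\mathbb{C}^\ast$-gerbe. Taking determinants shows that this gerbe has finite order. Grothendieck \cite{gro} asked whether every gerbe of finite order arises in this way, and a theorem of Gabber \cite{dj} says that this is so when $X$ is projective.

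\bigskip

If one takes traces instead of determinants, one obtains a connection on the gerbe, in the sense of Brylinski \cite{bry} and of Breen and Messing \cite{bm}. Gerbes with a connection are far more numerous than gerbes of finite order. On a projective manifold with a non-zero holomorphic 2-form there are uncountably many of the former and only countably many of the latter. In physical terms, a flat $B$-field with rational periods is carried by a finite stack of branes \cite{kap}, and a general flat $B$-field is not. The customary remedy is to pass to bundles of compact operators \cite{dd}, \cite{bo-ma}. The unit and the normalized trace are then lost, and so is any relation with connections.

\bigskip

We show here that connections correspond exactly to algebras with a normalized trace. \emph{A holomorphic $\mathbb{C}^\ast$-gerbe on a projective manifold admits a holomorphic connection if and only if it is the gerbe of a holomorphic bundle of tracial von Neumann algebras} (theorem \ref{main}). This extends Gabber's theorem for such manifolds from gerbes of finite order to all gerbes with connection. The rank of the local vector bundles becomes a real number.

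\bigskip

The construction can be carried out for all gerbes at once, and it then yields a statement about ordinary Azumaya algebras. \emph{There is a constant $C$, depending only on $X$ and a K\"ahler metric, such that every Brauer class on $X$, whatever its order, is represented by an Azumaya algebra whose curvature is at most $C$ in operator norm} (theorem \ref{uniform}). In particular, the whole Brauer group is represented by Azumaya algebras of bounded Castelnuovo--Mumford regularity (corollary \ref{regularity}). Gabber's theorem is not used in the proofs.

\bigskip

On an aspherical manifold, a flat gerbe is carried by a flat bundle over a twisted group algebra. This device is familiar from the work of Gromov \cite{gromov}, and for gerbes of finite order on complex tori the corresponding result is due to Elencwajg and Narasimhan \cite{en}. The difficulty is to dispense with the fundamental group. Our method shares with de Jong's proof \cite{dj} of Gabber's theorem the idea of combining twisted sheaves whose singularities are in general position, but it makes no use of the order of the gerbe. Other work on Grothendieck's question, such as \cite{hs}, \cite{sch}, \cite{mathur} and most recently \cite{ghm}, concerns classes of finite order, one class at a time. For recent developments of the theory of \cite{bm} in the $C^\infty$ setting we refer to \cite{wal}. We use projectivity in an essential way, and we do not settle the corresponding question for compact K\"ahler manifolds, even for gerbes of finite order.

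\bigskip

The text is organized as follows. Section \ref{sec1} contains the definitions, the main statement and its easy half. In section \ref{sec2} we construct twisted flat bundles on Artin neighborhoods, and extend them by Deligne's method to modifications of $X$. The gerbe is in general not algebraic, but the homomorphisms between these bundles have an algebraic structure. Section \ref{sec3} uses this to translate the problem into one about modules over a family of Morita equivalent rings, and solves it in the derived category. The heart of the matter is section \ref{sec4}, where perfect complexes are turned into bundles by elementary transformations along divisors. A large number of complexes are modified together, each one serving to remove the singularities of the others. The main theorems are deduced in section \ref{sec5}. The last section treats some special cases, among them non-abelian gerbes with a reductive coefficient group. The facts about Banach bundles which we need are proved in the appendix.

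\section{Twisted bundles and connections}
\label{sec1}

\subsection{}
Throughout, $X$ is a connected complex projective manifold of dimension $n$, with a very ample line bundle $\oc(1)$. For a section $s$ of a line bundle, $X_s$ is the open set on which $s\neq 0$.

Let $A$ be a von Neumann algebra. We say that $A$ is \emph{tracial} if it is endowed with a faithful normal tracial state. Matrix algebras and factors of type $\mathrm{II}_1$ are examples. An \emph{$A$-bundle} on a complex manifold is a locally trivial holomorphic Banach bundle whose fiber is a finitely generated projective right $A$-module, and whose transition functions are $A$-linear. The image of a holomorphic idempotent endomorphism $e$ of an $A$-bundle is again an $A$-bundle. Indeed, in a local trivialization, $e(z)e(z_0)+(1-e(z))(1-e(z_0))$ is invertible near $z_0$ and conjugates $e(z_0)$ into $e(z)$.

\begin{definition}
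Let $(W_i)$ be an open cover of $X$, and $g=(g_{ijk})$ a holomorphic 2-cocycle with values in the invertible elements of the center of $A$. A $g$-twisted $A$-bundle is a family of $A$-bundles $E_i$ on the $W_i$, together with isomorphisms $f_{ij}:E_j\la E_i$ on $W_{ij}$ such that
\begin{equation}\label{twist}
f_{ij}\,f_{jk}=g_{ijk}\,f_{ik}\,.
\end{equation}
\end{definition}

The same definition applies on any manifold mapping to $X$. Up to equivalence, the category of twisted bundles is unchanged when the cover is refined or $g$ is altered by a coboundary. For two $g$-twisted bundles $E$ and $E'$, the $A$-linear maps form an untwisted Banach bundle $\Hom(E,E')$. In particular $\End(E)$ is a holomorphic bundle of algebras with inner transition functions. Its fiber is a corner $eM_r(A)e$, for a self-adjoint idempotent $e$, and is tracial if $A$ is tracial and $E\neq 0$. When $A$ is a matrix algebra, $\End(E)$ is an Azumaya algebra with Brauer class $g$.

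\subsection{}
Let $\pc$ be a holomorphic $\mathbb{C}^\ast$-gerbe on $X$, by which we mean an abelian one, described by a cocycle $g_{ijk}$ with values in $\oc_X^\ast$. According to \cite{bm} \S 7.3, a connection on $\pc$ is described by holomorphic 1-forms $\gamma_{ij}$ such that
\begin{equation}\label{conn}
\gamma_{ij}+\gamma_{jk}-\gamma_{ik}=g_{ijk}^{-1}\,dg_{ijk}\,.
\end{equation}
The following consequence of Hodge theory is standard.

\begin{lemma}\label{hodge}
The gerbe $\pc$ admits a connection if and only if its class lies in the image of $H^2(X,U(1))\la H^2(X,\oc_X^\ast)$.
\end{lemma}

\begin{proof}
For a constant cocycle we may take $\gamma_{ij}=0$. Conversely, let $\xi\in H^3(X,\mathbb{Z})$ be the image of the class of $\pc$ in the exponential sequence. In the \v{C}ech--de Rham complex, $\xi$ is represented by a constant multiple of $g_{ijk}^{-1}dg_{ijk}$. Its image in $H^3(X,\mathbb{C})$ therefore lies in $F^1$, and lies in $F^2$ if \eqref{conn} has a solution. Since it is real and $F^2\cap\overline{F}{}^2=0$, the class $\xi$ is then torsion. The map $H^2(X,U(1))\la H^3(X,\mathbb{Z})_{\mathrm{tors}}$ is onto, so we may assume that $\xi=0$. It remains to note that $H^2(X,\mathbb{R})\la H^2(X,\oc_X)$ is onto.
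\end{proof}

\begin{theorem}\label{main}
Let $\pc$ be a holomorphic $\mathbb{C}^\ast$-gerbe on the projective manifold $X$, with cocycle $g$. The following conditions are equivalent.

{\it i}) $\pc$ admits a holomorphic connection.

{\it ii}) There exist a tracial von Neumann algebra $A$ and a non-zero $g$-twisted $A$-bundle on $X$.
\end{theorem}

Let us show at once that {\it ii}) implies {\it i}). After refining the cover, we may assume that the $E_i$ are trivial, with the same fiber. The $f_{ij}$ are then holomorphic maps to the invertible elements of an algebra $eM_r(A)e$, which has a continuous trace with $\mathrm{tr}(e)=1$. By \eqref{twist}, the forms $\gamma_{ij}=\mathrm{tr}(f_{ij}^{-1}df_{ij})$ satisfy \eqref{conn}. The converse is proved in section \ref{sec5}.

\section{Flat bundles on aspherical open sets}
\label{sec2}

\subsection{}
We need a variant of Artin's good neighborhoods (\cite{sga4}, expos\'e XI), in which countably many points are prescribed.

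\begin{lemma}\label{artin}
Let $S$ be a countable set of points of the scheme $X$. There is a section $s$ of some $\oc(e)$, $e>0$, such that $U=X_s$ contains $S$ and is aspherical, and such that $\pi_1(U)$ has finite index in an iterated extension of finitely generated free groups.
\end{lemma}

\begin{proof}
Replacing each point by a specialization, we may assume that $S$ is non-empty and consists of closed points.

Consider first a square-free polynomial $F$ on $\mathbb{C}^n$ and a countable set $T$ on which $F\neq0$. We claim that there is a principal open set $U'$, with $T\subset U'\subset\{F\neq0\}$, which is an iterated fiber bundle whose fibers are complements of finite subsets of $\mathbb{C}$. For a very general vector $v$, the leading form of $F$ does not vanish at $v$, and by Bertini's theorem $F(x+tv)$ has simple roots in $t$ for every $x\in T$. Let $p$ be the projection along $v$. The discriminant of $F$ in the direction $v$ is a polynomial on $\mathbb{C}^{n-1}$ with no zero on $p(T)$. Induction on $n$, applied to its square-free part, gives an open set $U''\subset\mathbb{C}^{n-1}$, and $U'=p^{-1}(U'')\cap\{F\neq 0\}$ has the required properties.

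Now let $f:X\la\mathbb{P}^n$ be a very general linear projection. It is finite, and $f(S)\subset\mathbb{C}^n$. By Bertini's theorem again, the fiber of $f$ through each point of $S$ is reduced. We apply the claim to $T=f(S)$ and to an equation of the branch divisor, and set $U=f^{-1}(U')$. This is a connected finite covering of $U'$.
\end{proof}

The groups $\Gamma=\pi_1(U)$ which occur here are finitely presented. They are also \emph{good} (\cite{serre} I \S 2.6), so that any class in $H^2(\Gamma,\mathbb{Z}/m)$ vanishes on a subgroup of finite index.

\subsection{}
Let $H=H_2(X,\mathbb{Z})$, written multiplicatively. We fix a class in $H^2(X,H)$ which induces the identity of $H$, and a locally constant cocycle $u=(u_{ijk})$ representing it on a cover $(W_i)$. By the universal coefficient theorem, every class in $H^2(X,U(1))$ is that of $\chi(u)$ for a unique character $\chi:H\la U(1)$.

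If $H$ is a central subgroup of a discrete group $\tG$, formula \eqref{twist} also defines the notion of a $u$-twisted $\tG$-torsor. We say that an open set $U$ is \emph{admissible} for $\tG$ if it is non-empty, has the form $X_s$ for a section $s$ of some $\oc(e)$ with $e>0$, and carries such a torsor.

\begin{proposition}\label{group}
There is a central extension $1\la H\la\tG\la\Gamma\la1$, with $\Gamma$ good, such that every countable set of points of $X$ lies in an open set which is admissible for $\tG$.
\end{proposition}

\begin{proof}
For $U$ as in lemma \ref{artin} we have $H^2(U,H)=H^2(\pi_1(U),H)$. The class $u$ is therefore the obstruction to lifting the universal covering of $U$ to a central extension of $\pi_1(U)$ by $H$. The local liftings form a $u$-twisted torsor, so $U$ is admissible for this extension.

These extensions are finitely presented groups and $H$ is finitely generated, so they fall into countably many isomorphism classes. Suppose that for each class there were a countable set contained in no admissible open set. The union of these sets would be countable, and would contradict lemma \ref{artin}.
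\end{proof}

\subsection{}\label{deligne}
We fix $\tG$ from now on. Until the end of section \ref{sec4} we also fix a von Neumann algebra $A$, and a homomorphism $\rho$ from $\tG$ to the unitary group of $A$ such that $\rho(H)$ is central in $A$. The word ``twisted'' will refer to the cocycle $\rho(u)$.

For each admissible $U$ we choose a $u$-twisted torsor. Letting $\tG$ act on $A$ by left multiplication, we obtain a twisted flat $A$-bundle on $U$, with fiber $A$. We also choose a projective manifold $Z_U$ and a birational morphism $\pi_U:Z_U\la X$ which is an isomorphism over $U$, such that $Z_U-U$ is a divisor with simple normal crossings.

The flat bundle extends to a twisted $A$-bundle $E_U$ on $Z_U$, by Deligne's construction \cite{del}. Indeed, on $U\cap W_i$ we have an ordinary flat bundle. Consider a polydisc in $\pi_U^{-1}(W_i)$ on which the divisor is $z_1\cdots z_r=0$. A multivalued unitary flat frame $\mathbf{e}$ has commuting unitary monodromies $T_1,\dots,T_r\in A$. Let $N_j\in A$ be obtained from $T_j$ by the Borel functional calculus, using the inverse of the bijection $x\mapsto e^{2\pi i x}$ from $[0,1)$ to $U(1)$. The $N_j$ are bounded and commute. We declare the single-valued frame
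\[
\mathbf{e}\cdot\exp\Big(-\sum_j N_j\log z_j\Big)
\]
to be a holomorphic frame of the extension. A change of flat frame conjugates the $T_j$ and the $N_j$ in the same way. Multiplying $z_j$ by a unit, or omitting a coordinate $z_j$ near a point at which it does not vanish, changes this frame by a holomorphic invertible factor. The local extensions therefore glue, and isomorphisms of unitary flat bundles extend to them. In particular the $f_{ij}$ extend, and still satisfy \eqref{twist}.

\section{Morita theory for the local bundles}
\label{sec3}

\subsection{}
In the appendix we attach to a holomorphic Banach bundle $\hc$ on a projective manifold $Z$ its sheaf $\hc^{\alg}$ of \emph{algebraic sections}. These are the sections which are, locally for the Zariski topology, quotients of global holomorphic sections of $\hc\otimes N$ by sections of $N$, for a line bundle $N$. By proposition \ref{gaga}, $\hc^{\alg}$ is a flat quasi-coherent sheaf whose formation commutes with pullback. Composites of algebraic homomorphisms are clearly algebraic.

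\begin{lemma}\label{morita}
Let $Z$ be a projective manifold over $X$, and let $E$, $E'$ be twisted $A$-bundles on $Z$ with fiber $A$. On any affine open set $V\subset Z$ there are finitely many algebraic homomorphisms $a_j:E\la E'$ and $b_j:E'\la E$ such that $\sum a_jb_j=1_{E'}$.
\end{lemma}

\begin{proof}
Let $z\in Z$. By proposition \ref{gaga} {\it iii}), applied to the inclusion of $z$, an isomorphism $E_z\la E'_z$ is the value of an algebraic homomorphism defined near $z$. Clearing denominators gives a line bundle $N$ and a global homomorphism $E\otimes N^{-1}\la E'$ which is invertible at $z$, hence on an analytic neighborhood of $z$. By compactness there is a finite sum $\mathcal{N}$ of line bundles and a map $a:E\otimes\mathcal{N}\la E'$ which locally has holomorphic right inverses. The same is then true of
\[
\Hom(E',E\otimes\mathcal{N})\la\End(E')\,.
\]
By proposition \ref{gaga} {\it ii}), this map is onto on algebraic sections over $V$. Thus $a$ has an algebraic right inverse on $V$. Finally, $\mathcal{N}_{\mid V}$ is a direct summand of a trivial bundle.
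\end{proof}

Let $U$ and $U'$ be admissible. The rational map from $Z_U$ to $Z_{U'}$ is defined on $\pi_U^{-1}(U')$. Resolving it, we obtain a projective manifold which dominates both and contains $\pi_U^{-1}(U')$. This defines the algebraic homomorphisms between $E_{U'}$ and $E_U$ over Zariski open subsets of $\pi_U^{-1}(U')$, and in particular of $U\cap U'$. By proposition \ref{gaga} {\it iii}), they do not depend on the resolution.

\subsection{}\label{cat}
We call an affine open set $V\subset X$ \emph{small} if it lies in an admissible open set. Let $\cc(V)$ be the $\oc(V)$-linear category whose objects are the $E_U$ with $U\supset V$, and whose arrows are the algebraic homomorphisms over $V$. The ring $R_U(V)$ of endomorphisms of $E_U$ in $\cc(V)$ is a flat $\oc(V)$-algebra, and its formation commutes with shrinking $V$. By lemma \ref{morita}, evaluation at $E_U$ is an equivalence between right $\cc(V)$-modules and right $R_U(V)$-modules, for every $U\supset V$.

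Let $Y$ be a closed subscheme of $X$, not necessarily reduced. To $V$ we attach the derived $\infty$-category of right modules over $\cc(V)\otimes_{\oc(V)}\oc(Y\cap V)$, or equivalently over the ring
\begin{equation}\label{ring}
R=R_U(V)\otimes_{\oc(V)}\oc(Y\cap V)\,.
\end{equation}
Like the derived categories of any quasi-coherent algebra, these satisfy Zariski descent. They glue to a stable category $\dc(Y)$, which is a twisted derived category of the kind studied in \cite{toen}. Its objects can be tensored with line bundles. For a closed immersion $i:Y'\hookrightarrow Y$ there are functors $i^\ast$ and $i_\ast$, given locally by derived extension of scalars and by restriction of scalars.

\begin{definition}
An object of $\dc(Y)$ is perfect of amplitude $[a,b]$ if it is locally a complex of finitely generated projective $R$-modules placed in degrees $a,\dots,b$. It is a progenerator if it has amplitude $[0,0]$ and, locally, $R$ is a direct summand of a finite sum of copies of it.
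\end{definition}

As usual, an object which has one of these properties locally has it on every small affine open set. For $P$ perfect and $Q$ arbitrary, the local complexes $\mathrm{RHom}(P,Q)$ commute with localization. They form a quasi-coherent complex on $Y$, whose cohomology computes the arrows in $\dc(Y)$. Hence, for a section $s$ of a line bundle $N$ on $Y$,
\begin{equation}\label{extend}
\Hom(P_{\mid Y_s},\,Q_{\mid Y_s})=\varinjlim_k\ \Hom(P,\,Q\otimes N^k)\,.
\end{equation}

\subsection{}
The bundle $E_U$ defines a progenerator over $U$. It extends to $X$ as a complex.

\begin{proposition}\label{perfect}
For each admissible $U$ there is a perfect object $P_U$ of $\dc(X)$ whose restriction to $U$ is a progenerator.
\end{proposition}

\begin{proof}
Write $\pi=\pi_U$. For $V$ small and $U'\supset V$ admissible, consider the quasi-coherent sheaf $\mc=\Hom(E_{U'},E_U)^{\alg}$ on $\pi^{-1}(V)$, and its \v{C}ech complex for the cover induced by a fixed finite affine cover of $Z_U$. This complex is functorial in the object $E_{U'}$ of $\cc(V)$ and commutes with shrinking $V$. It therefore defines an object $P_U$ of $\dc(X)$. For $V\subset U$ it is quasi-isomorphic to the module represented by $E_U$, which is a progenerator.

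It remains to prove that $\mathrm{R}\Gamma(\pi^{-1}(V),\mc)$ is perfect over $R=R_{U'}(V)$. By proposition \ref{gaga} {\it iii}), the algebraic endomorphisms of $E_{U'}$ on $\pi^{-1}(V)$ form the sheaf $\mathcal{S}=\oc\otimes_{\oc(V)}R$. By lemma \ref{morita}, $\mc$ is locally a finitely generated projective $\mathcal{S}$-module. It is generated by a coherent $\oc$-submodule, so it is a quotient of $\mathcal{V}\otimes_{\oc(V)}R$ for some vector bundle $\mathcal{V}$. The kernel is again locally finitely generated and projective. We obtain in this way an exact sequence
\[
0\la\mathcal{K}\la\mathcal{V}_n\otimes R\la\cdots\la\mathcal{V}_0\otimes R\la\mc\la0\,.
\]
Its class lies in $\Ext^{n+1}_{\mathcal S}(\mc,\mathcal{K})=H^{n+1}(\pi^{-1}(V),\mathcal{H}om_{\mathcal S}(\mc,\mathcal{K}))=0$. So $\mc$ is a direct summand, in the derived category, of the complex with terms $\mathcal{V}_j\otimes R$. Now
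\[
\mathrm{R}\Gamma(\pi^{-1}(V),\mathcal{V}_j\otimes R)=\mathrm{R}\Gamma(\pi^{-1}(V),\mathcal{V}_j)\otimes_{\oc(V)}R
\]
is perfect, since $\pi$ is proper and $V$ is smooth.
\end{proof}

\section{The gluing of progenerators}
\label{sec4}

\subsection{}
This section is devoted to the proof of the following statement.

\begin{theorem}\label{glue}
For every closed subscheme $Y$ of $X$, the category $\dc(Y)$ contains a progenerator.
\end{theorem}

We argue by induction on $d=\dim Y$. If $Y$ is finite, it lies in an admissible $U$, and the restriction of $P_U$ will do. We therefore assume that $d\geq1$, and that the theorem holds in smaller dimensions.

We fix a finite cover of $X$ by admissible open sets $X_{s_1},\dots,X_{s_q}$. Replacing the $s_i$ by powers, we may suppose that they are sections of the same $\oc(e)$. We set $Y_i=Y_{s_i}$, and let $R_i$ be the ring \eqref{ring} for $U=V=X_{s_i}$. It is flat over $\oc(Y_i)$.

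Let $K$ be a complex of finitely generated projective modules in degrees $[a,b]$, with $a<b$. We will use two ways of shortening it.
\begin{itemize}
\item If $H^b(K)=0$, the last differential is a split surjection, and $K$ has amplitude $[a,b-1]$.
\item If $\Hom(K,M[-a])=0$ for all modules $M$, the projection $\varepsilon:K\la K^a[-a]$ is homotopic to zero. The first differential is then a split injection, and $K$ has amplitude $[a+1,b]$.
\end{itemize}
Every arrow from $K$ to some $M[-a]$ factors through $\varepsilon$. We say that an arrow $\varphi:K\la T$ is \emph{adequate in degree $a$} if, locally, every arrow $K\la M[-a]$ factors through $\varphi$. It is equivalent to say that $\varepsilon$ does, so this condition is stable under localization.

\subsection{}
Let $U=X_s$ be an admissible open set which contains the associated points of $Y$. The subschemes $D_k\subset Y$ defined by $s^k$ are Cartier divisors, and by induction each of them carries a progenerator. We call \emph{$s$-module} an object $i_\ast G$ of $\dc(Y)$, where $G$ has amplitude $[0,0]$ on some $D_k$. A local equation $t$ of $D_1$ on $Y_i$ is a central non-zero-divisor of $R_i$. An $s$-module is locally a direct summand of a finite sum of copies of $R_i/t^k$. It is therefore perfect of amplitude $[-1,0]$, and it vanishes on $Y_s$.

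\begin{lemma}\label{elem}
Let $P\in\dc(Y)$ be perfect of amplitude $[a,b]$, and of amplitude $[0,0]$ on $Y_s$.

{\it i}) If $b\geq1$, there are an $s$-module $T$ and an arrow $T[-b]\la P$ which is onto on $H^b$.

{\it ii}) If $a\leq-1$, there are an $s$-module $T$ and an arrow $P\la T[-a-1]$ which is adequate in degree $a$.
\end{lemma}

\begin{proof}
We represent $P$ on each $Y_i$ by a complex of finitely generated projective $R_i$-modules in degrees $[a,b]$.

{\it i}) The inclusion $P^b[-b]\la P$ is zero in the derived category once $t$ is inverted. It is therefore killed by $t^k$, for some $k\geq 1$ which we choose independent of $i$, and it factors through $(P^b/t^k)[-b]$. Let $G$ be a progenerator on $D_k$. On $Y_i$ the module $P^b/t^k$ is a quotient of some $G^r$. This gives an arrow $i_\ast G^r[-b]\la P$ on $Y_i$ which is onto on $H^b$. By \eqref{extend}, its product with a power of $s_i$ extends to an arrow $i_\ast G^r(-m)[-b]\la P$ on $Y$. We take the sum of these arrows over $i$.

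{\it ii}) In the same way $\varepsilon:P\la P^a[-a]$ is killed by some $t^k$. It therefore factors through the boundary map $(P^a/t^k)[-a-1]\la P^a[-a]$. On $Y_i$ the module $P^a/t^k$ is a direct summand of some $G^r$. This gives an arrow $P\la i_\ast G^r[-a-1]$ on $Y_i$ through which $\varepsilon$ factors. We extend it by \eqref{extend}, and take the product of the resulting arrows over $i$.
\end{proof}

In case {\it i}), the cone of the arrow has amplitude $[\min(a,b-2),\,b-1]$. In case {\it ii}), let $P'$ be its fiber. It has amplitude $[a,\max(b,a+2)]$, and for every module $M$ there is locally an exact sequence
\begin{equation}\label{les}
\Ext^1(T,M)\la\Hom(P,M[-a])\la\Hom(P',M[-a])\la\Ext^2(T,M)=0\,.
\end{equation}
The first map is onto, so $P'$ has amplitude $[a+1,\max(b,a+2)]$. Neither operation changes $P$ on $Y_s$. They are analogues, along a divisor, of the operations by which Horrocks \cite{hor} kills the intermediate cohomology of a bundle.

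We start from the restriction of $P_U$ to $Y$. We apply the first operation until $b=0$, and then the second as long as $a\leq-2$. A further application of lemma \ref{elem} {\it ii}) gives the following.

\begin{proposition}\label{two}
For each admissible $U=X_s$ containing the associated points of $Y$, there are an object $F_U\in\dc(Y)$ of amplitude $[-1,0]$ which is a progenerator on $Y\cap U$, an $s$-module $T_U$, and an arrow $\varphi_U:F_U\la T_U$ which is adequate in degree $-1$. \qed
\end{proposition}

If $\varphi_U$ were onto on $H^0$, its fiber would have amplitude $[0,0]$. We will make it onto by adding to its source other objects $F_{U'}$. These need the same help in their turn, and the circle can be closed only if the amount of help required is bounded.

\subsection{}
We fix data as in proposition \ref{two} for each $U$. We then choose an integer $c(U)\geq 1$ such that, for all $i$,
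\begin{itemize}
\item on $Y_i$, the $R_i$-module $T_U$ is generated by $c(U)$ elements;
\item on $Y_i\cap U$, the module $R_i$ is a quotient of $F_U^{\,c(U)}$.
\end{itemize}

\begin{lemma}\label{bounded}
There are an integer $c$ and a sequence $U_1,U_2,\dots$ with $c(U_h)\leq c$, such that each point of $Y$ lies outside at most $d$ of the $U_h$.
\end{lemma}

\begin{proof}
For some $c$, every finite subset of $Y$ lies in a $U$ with $c(U)\leq c$. Otherwise there would be, for each $c$, a finite set lying in no such $U$. The union of these sets and of the associated points of $Y$ is countable, and would contradict proposition \ref{group}.

We now choose $U_h$ inductively, with $c(U_h)\leq c$, so that it contains the generic points of all intersections of the closed sets $Y-U_1,\dots,Y-U_{h-1}$. An intersection of $j$ of these closed sets, with distinct indices, then has dimension at most $d-j$.
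\end{proof}

We write $F_h,T_h,\varphi_h$ for the data attached to $U_h$, and set
\[
r=q^2c^2,\qquad J=\{1,\dots,r\}\times\{1,\dots,d\},\qquad J^+=J\sqcup\{\ast\}\,.
\]

\begin{lemma}\label{design}
For $N$ large there is a function $f(g,h)\in J^+$, defined for $g\neq h$ in $\{1,\dots,N\}$, with the following property. For every subset $I$ with at most $d$ elements, every $g\in I$ and every $j\in J^+$, there is an $h\notin I$ such that
\[
f(g,h)=j\qquad\text{and}\qquad f(g',h)=\ast\quad\text{for all }g'\in I-\{g\}\,.
\]
\end{lemma}

\begin{proof}
Choose the values of $f$ independently and uniformly at random. For a given triple $(I,g,j)$, the probability that no $h$ is suitable is at most $(1-|J^+|^{-d})^{N-d}$. The number of triples is bounded by a polynomial in $N$.
\end{proof}

We fix $N$ and $f$. Let $m>0$ be a sufficiently divisible integer, and set $Q_g=T_g(m)^q$. The arrow
\[
\phi_g=(s_1^{m/e}\varphi_g,\dots,s_q^{m/e}\varphi_g):F_g\la Q_g
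\]
is adequate in degree $-1$, since its $i$-th component is so on $Y_i$.

Next let $h\neq g$, and write $U_h=X_{s}$. On $Y_i\cap U_h$ there is a surjection $F_h^{\,c^2}\la T_g$. By \eqref{extend}, its product with a suitable power of $s_is$ extends to an arrow $F_h^{\,c^2}\la T_g(m)$ on $Y$. Only finitely many triples $(g,h,i)$ occur, so one value of $m$ serves for all of them. Summing over $i$ and taking $q$ copies, we obtain an arrow
\[
\psi_{gh}:F_h^{\,r}\la Q_g
\]
which is onto over $Y\cap U_h$. The essential point is that $r$ does not depend on $N$, although $m$ does.

\subsection{}
We now define an arrow
\[
\Phi:\ F=\bigoplus_{h=1}^N F_h^{\,r}\ \la\ Q=\bigoplus_{g=1}^N\ \bigoplus_{j\in J}Q_g\,.
\]
Its component from $F_h^{\,r}$ to the summand with indices $g$ and $j=(\mu,\nu)$ is
\begin{itemize}
\item $\phi_g$ applied to the $\mu$-th factor, if $h=g$;
\item $\psi_{gh}$, if $h\neq g$ and $f(g,h)=j$;
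\item zero otherwise.
\end{itemize}
The fiber $K$ of $\Phi$ is perfect of amplitude $[-1,1]$. We claim that it is a progenerator.

Let $y\in Y$, and let $I$ be the set of those $g$ for which $y\notin U_g$, so that $|I|\leq d$. We work on a small affine neighborhood of $y$ which lies in $U_h$ for all $h\notin I$. There $F_h$ is a progenerator and $Q_h=0$, for each $h\notin I$. If $I$ is empty, then $K=F$ is a progenerator near $y$. Otherwise there are three points to check.

\medskip

{\it i}) \emph{$H^1(K)=0$.} Let $g\in I$ and $j\in J$, and choose $h$ by lemma \ref{design}. Then $\Phi$ maps $F_h^{\,r}$ onto the summand $(g,j)$, and has zero component in all the other summands. So $\Phi$ is onto on $H^0$.

\medskip

{\it ii}) \emph{$\Hom(K,M[1])=0$ for every module $M$.} In view of the exact sequence \eqref{les}, with $Q$ in place of $T$, it suffices to show that every arrow $F\la M[1]$ factors through $\Phi$. Any such arrow vanishes on the projective summands $F_h^{\,r}$, $h\notin I$. We may therefore assume that it is zero except on the $\mu$-th factor of $F_g^{\,r}$, for one $g\in I$ and one $\mu$. On that factor it has the form $\lambda\,\phi_g$, with $\lambda:Q_g\la M[1]$. Since $|I-\{g\}|<d$, there is a $\nu$ such that $j=(\mu,\nu)$ differs from $f(g,g')$ for all $g'\in I-\{g\}$. Consider the composite of $\lambda$ with the component $(g,j)$ of $\Phi$. It is $\lambda\,\phi_g$ on the $\mu$-th factor of $F_g^{\,r}$. It vanishes by construction on the other factors of $F_g^{\,r}$ and on the $F_{g'}^{\,r}$ with $g'\in I-\{g\}$. It vanishes on the remaining summands because they are projective. It is therefore the given arrow.

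\medskip

{\it iii}) \emph{$K$ is a generator.} By {\it i}) and {\it ii}), $K$ has amplitude $[0,0]$. Lemma \ref{design}, with $j=\ast$, gives an $h\notin I$ such that $\Phi$ vanishes on $F_h^{\,r}$. This progenerator is then a direct summand of $K$.

\medskip

The proof of theorem \ref{glue} is complete. \qed

\section{Existence of twisted bundles and bounds for their curvature}
\label{sec5}

\subsection{}
Let $K$ be a progenerator in $\dc(X)$. On a small open set $V\subset U$ it is the image of an idempotent matrix over $R_U(V)$, that is, of an algebraic idempotent endomorphism of a sum of copies of $E_U$. The image of this endomorphism is a twisted $A$-bundle on $V$. The construction is functorial, independent of $U$, and compatible with shrinking $V$, since it is the extension to finite sums and direct summands of the forgetful functor on $\cc(V)$. These bundles therefore glue to a twisted $A$-bundle $E$ on $X$. Because $K$ is a generator, $E_U$ is locally a direct summand of a finite sum of copies of $E$. We have thus proved:

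\begin{theorem}\label{exist}
Let $\tG$ be as in proposition \ref{group}. Let $A$ be a von Neumann algebra, and $\rho$ a homomorphism from $\tG$ to the unitary group of $A$ which sends $H$ into the center of $A$. There is a $\rho(u)$-twisted $A$-bundle on $X$ whose fiber is a progenerator of the category of $A$-modules. \qed
\end{theorem}

\subsection{}
Let $E$ be an $A$-bundle twisted by a locally constant unitary cocycle. We trivialize the $E_i$, so that the $f_{ij}$ take their values in a corner $B=eM_r(A)e$. A \emph{metric} on $E$ is a family of smooth functions $h_i$, with values in the positive invertible elements of $B$, such that $h_j=f_{ij}^\ast h_if_{ij}$. Since the cocycle is central and unitary, metrics can be constructed with a partition of unity. The curvature forms $\Theta_i=\bar\partial(h_i^{-1}\partial h_i)$ satisfy $\Theta_j=f_{ij}^{-1}\Theta_if_{ij}$. We fix a K\"ahler metric on $X$, and define
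\[
\|\Theta\|=\sup\ \big\|\,h_i^{1/2}\,\Theta_i(v,\bar w)\,h_i^{-1/2}\,\big\|\,,
\]
where the supremum is over the points of $X$ and the unit tangent vectors $v,w$. The operator norm on the right does not depend on $i$, and $\|\Theta\|$ is finite because $X$ is compact.

\begin{theorem}\label{uniform}
There is a constant $C$ with the following property. For every class $g\in H^2(X,U(1))$ there are a tracial von Neumann algebra $A_g$ and a non-zero $g$-twisted $A_g$-bundle on $X$, endowed with a metric for which $\|\Theta\|\leq C$. If $g$ has finite order, $A_g$ is a matrix algebra.
\end{theorem}

\begin{proof}
Write $g=\chi(u)$. We first choose a tracial algebra $A_g$ and a unitary homomorphism $\rho_g:\tG\la A_g$ whose restriction to $H$ is the scalar character $\chi$.

If $\chi$ has finite order, then by goodness the extension of $\Gamma$ by $\chi(H)$ splits over a subgroup of finite index. So $\chi$ extends to a unitary character of a subgroup of finite index of $\tG$. The induced representation is unitary and finite-dimensional, and we let $A_g$ be its full algebra of linear endomorphisms.

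If $\chi$ has infinite order, we induce $\chi$ from $H$ to $\tG$. This gives a representation on $\ell^2(\Gamma)$, and we let $A_g$ be the von Neumann algebra which it generates. It is a twisted group algebra of $\Gamma$, and the basis vector at the identity defines a faithful normal tracial state on it.

Now apply theorem \ref{exist} to the von Neumann algebra $A$ of bounded families in $\prod_g A_g$, and to $\rho=(\rho_g)$. Choose a metric on the resulting bundle $E$, and set $C=\|\Theta\|$. The projection $A\la A_g$ transforms $E$ into a $g$-twisted $A_g$-bundle with a metric. This bundle is non-zero, since the fiber of $E$ is a generator. Its curvature is at most $C$, since the projection is a $\ast$-homomorphism.
\end{proof}

Together with lemma \ref{hodge}, this completes the proof of theorem \ref{main}.

\section{Some special cases}
\label{sec6}

\subsection{}
Every Brauer class on $X$ comes from $H^2(X,\mu_l)$ for some $l$, and hence from an element of finite order of $H^2(X,U(1))$. For these classes theorem \ref{uniform} is a statement about bundles of finite rank. It has the following algebraic consequence.

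\begin{corollary}\label{regularity}
There is an integer $m_0$, depending only on $X$ and $\oc(1)$, such that every torsion class in $H^2(X,\oc_X^\ast)$ is represented by an Azumaya algebra $\mathcal{A}$ for which $\mathcal{A}(m)$ is generated by its sections and has no higher cohomology, for all $m\geq m_0$.
\end{corollary}

\begin{proof}
Let $E$ be the bundle of theorem \ref{uniform}. Then $\mathcal{A}=\End(E)$ is an Azumaya algebra, which is algebraic by GAGA, and its curvature is at most $2C$ in operator norm. Hence $\mathcal{A}(m)\otimes K_X^{-1}$ is Nakano positive for $m\geq m_1$, where $m_1$ is independent of the class. By Nakano's vanishing theorem, $H^q(X,\mathcal{A}(m))=0$ for $q>0$ and $m\geq m_1$. So $\mathcal{A}$ is $(m_1+n)$-regular, and we take $m_0=m_1+n$.
\end{proof}

\begin{remark}{\rm
{\it i}) The degree of $\mathcal{A}$ is a multiple of the order of its class. When $H^2(X,\oc_X)\neq0$ these orders are unbounded, so the algebras of the corollary do not form a bounded family.

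{\it ii}) In the same case, the image of $H^2(X,\oc_X)$ in $H^2(X,\oc_X^\ast)$ contains classes of infinite order. They admit connections by lemma \ref{hodge}, and they carry no twisted bundle of finite rank. Matrix algebras therefore do not suffice in theorem \ref{main}. This applies for instance to every projective K3 surface, and to every smooth complete intersection surface of general type.
}\end{remark}

\subsection{}
We finally turn to non-abelian gerbes. Let $G$ be a connected complex reductive group, with center $Z$ and Lie algebra $\mathfrak{g}=\mathfrak{z}\oplus[\mathfrak{g},\mathfrak{g}]$. Let $\pc$ be a holomorphic gerbe on $X$ whose lien is that of the constant group $G$. By \cite{gir} IV 3.3.3, it is described by a cocycle pair $(\lambda_{ij},g_{ijk})=(1,z_{ijk})$, where $z$ takes its values in $Z$.

The identity component of $\mathrm{Aut}(G)$ acts trivially on $Z$. The equations of \cite{bm} \S 6.1 for a connection $(m_i,\gamma_{ij})$ on $\pc$ therefore read
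\begin{equation}\label{nonab}
m_i-m_j=\mathrm{ad}\,\gamma_{ij}\,,\qquad \gamma_{ij}+\gamma_{jk}-\gamma_{ik}=z_{ijk}^{-1}\,dz_{ijk}\,.
\end{equation}
Projecting the $\gamma_{ij}$ to $\mathfrak{z}$, and conversely taking $m_i=0$, we see that \eqref{nonab} has a solution if and only if the class of $z^{-1}dz$ in $H^2(X,\Omega^1_X)\otimes\mathfrak{z}$ vanishes.

By a \emph{representation of $\pc$ over $A$} we mean a family of bundles $\bigoplus_\lambda V_\lambda\otimes E_{\lambda,i}$, together with $G$-equivariant $A$-linear isomorphisms $f_{ij}$ such that $f_{ij}f_{jk}=z_{ijk}f_{ik}$. Here the $V_\lambda$ are finitely many distinct irreducible representations of $G$, and the $E_{\lambda,i}$ are non-zero $A$-bundles. We call it \emph{faithful} if $G$ acts faithfully on $\bigoplus V_\lambda$.

\begin{corollary}
The gerbe $\pc$ admits a holomorphic connection if and only if it has a faithful representation over a tracial von Neumann algebra.
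\end{corollary}

\begin{proof}
Let $\omega_\lambda$ be the central character of $V_\lambda$. By Schur's lemma, a representation amounts to a non-zero $\omega_\lambda(z)$-twisted $A$-bundle for each $\lambda$. If $\bigoplus V_\lambda$ is faithful, the differentials of the $\omega_\lambda$ span $\mathfrak{z}^\ast$. So $\pc$ admits a connection if and only if each of the $\mathbb{C}^\ast$-gerbes $\omega_\lambda(z)$ does. We conclude by theorem \ref{main}, extending scalars to the tensor product of the finitely many algebras which it provides.
\end{proof}

\appendix
\section{Banach bundles on projective manifolds}

\subsection{}
We use the following classical facts (\cite{gro2}, \cite{bun}). If $W$ is a Stein manifold and $B$ a Banach space, the sheaf of $B$-valued holomorphic functions has no higher cohomology on $W$, and its space of sections is $\oc(W)\widehat\otimes B$. Moreover the functor $-\widehat\otimes B$ preserves exact sequences of nuclear Fr\'echet spaces.

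Let $Z$ be a projective manifold, $L$ an ample line bundle, and $\hc$ a holomorphic Banach bundle on $Z$. The next lemma is proved by Grauert's bumping method \cite{gra}, with a contraction in place of a compact operator.

\begin{lemma}\label{serre}
For $m$ large, $H^q(Z,\hc\otimes L^m)=0$ for all $q>0$.
\end{lemma}

\begin{proof}
Choose three finite covers $\mathcal{W}'',\mathcal{W}',\mathcal{W}$ of $Z$ by coordinate balls $W_i''\Subset W_i'\Subset W_i$, $1\leq i\leq l$, with $\hc$ and $L$ trivial on $W_i$. They are Leray covers, so only finitely many values of $q$ need be considered. We fix one of them. Let $p:L^{-1}\la Z$ be the projection, and give $L$ a metric of positive curvature. For a partition of unity $(\theta_i)$ subordinate to $\mathcal{W}$, set
\[
D_j=\{v\in L^{-1}:\ |v|<\exp(\epsilon(\theta_1+\dots+\theta_j))\}\,,\qquad 0\leq j\leq l\,.
\]
If $\epsilon>0$ is small, $D_j\cap p^{-1}(W)$ is a pseudoconvex Hartogs domain for every Stein open subset $W$ of some $W_i$, and is therefore Stein. Now $D_j$ is the union of $D_{j-1}$ and $D_j\cap p^{-1}(W_j)$, and these two sets meet in $D_{j-1}\cap p^{-1}(W_j)$. By the Mayer--Vietoris sequence, $H^q(D_j,p^\ast\hc)\la H^q(D_{j-1},p^\ast\hc)$ is onto. The three covers induce Leray covers of the $D_j$. It follows that the map of Fr\'echet spaces of \v{C}ech cocycles and cochains
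\[
Z^q(\mathcal{W},D_l)\oplus C^{q-1}(\mathcal{W}',D_0)\la Z^q(\mathcal{W}',D_0)\,,\qquad (c',b)\mapsto c'+\delta b\,,
\]
is onto, and hence open.

A $q$-cocycle $c$ of $\hc\otimes L^m$ for $\mathcal{W}$ is a cocycle of $p^\ast\hc$ which is homogeneous of degree $m$. Let $\|c\|$ be its supremum over $\mathcal{W}'$ and $|v|\leq1$. By openness there is a constant $C$, independent of $m$ and $c$, such that $c=c'+\delta b$ with
\begin{itemize}
\item $c'$ bounded by $C\|c\|$ over $\mathcal{W}'$, for $|v|\leq e^{\epsilon/2}$;
\item $b$ bounded by $C\|c\|$ over $\mathcal{W}''$, for $|v|\leq1/2$.
\end{itemize}
Averaging over the circle, we may replace $c'$ and $b$ by their components of degree $m$. Then $\|c'\|\leq Ce^{-m\epsilon/2}\|c\|$, which is at most $\|c\|/2$ for $m$ large. We iterate this construction. The sum of the successive cochains $b$ converges uniformly over $\mathcal{W}''$, and its coboundary is $c$.
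\end{proof}

\subsection{}
Let $\hc^{\alg}$ be the quasi-coherent sheaf on the scheme $Z$ attached to the graded module $\bigoplus_m H^0(Z,\hc\otimes L^m)$. Its sections are the holomorphic sections of $\hc$ which Zariski locally have the form $a/b$, where $a\in H^0(Z,\hc\otimes N)$ and $b\in H^0(Z,N)$ for some line bundle $N$. Indeed, near a given point one may replace $N$ by a power of $L$, by multiplying $a$ and $b$ by a section of $L^m\otimes N^{-1}$. Thus $\hc^{\alg}$ does not depend on $L$. Algebraic local frames show that $(\hc\otimes\mathcal{V})^{\alg}=\hc^{\alg}\otimes\mathcal{V}$ for any vector bundle $\mathcal{V}$ of finite rank.

\begin{proposition}\label{gaga}
{\it i}) The sheaf $\hc^{\alg}$ is flat over $\oc_Z$.

{\it ii}) If $\hc\la\hc'$ locally has holomorphic right inverses, then $\hc^{\alg}\la\hc'^{\,\alg}$ is onto.

{\it iii}) For a morphism $f:Z'\la Z$ of projective manifolds, the natural map $f^\ast(\hc^{\alg})\la(f^\ast\hc)^{\alg}$ is an isomorphism.
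\end{proposition}

\begin{proof}
{\it i}) Let $\mathcal{V}_\bullet$ be a finite resolution of a coherent sheaf $\mathcal{F}$ by vector bundles. By the facts recalled above, the complex of analytic sheaves $\hc\otimes\mathcal{V}_\bullet$ is exact in positive homological degrees. After a twist by a large power of $L$ its terms are acyclic, by lemma \ref{serre}. Since it is bounded, the complex of global sections is then also exact in these degrees. Hence $\mathcal{T}or_j(\hc^{\alg},\mathcal{F})=0$ for $j>0$.

{\it ii}) The kernel is locally the image of a holomorphic idempotent. It is therefore a Banach bundle, and we apply lemma \ref{serre} to it.

{\it iii}) It suffices to treat closed immersions and projections $Z\times\mathbb{P}^r\la Z$. For a closed immersion, take a finite resolution $\mathcal{V}_\bullet$ of $\oc_{Z'}$ with $\mathcal{V}_0=\oc_Z$. Then $\hc\otimes\mathcal{V}_\bullet$ is a resolution of $f_\ast f^\ast\hc$. By lemma \ref{serre}, on $Z$ and on $Z'$, it remains a resolution when we twist by a large power of $L$ and take sections. So $(f^\ast\hc)^{\alg}=\hc^{\alg}\otimes\oc_{Z'}$. For a projection, the assertion follows from the equality
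\[
H^0(Z\times\mathbb{P}^r,(\hc\otimes L^m)\boxtimes\oc(m))=H^0(Z,\hc\otimes L^m)\otimes H^0(\mathbb{P}^r,\oc(m))\,.\qedhere
\]
\end{proof}

\end{document}
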